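\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}

\title{Virtual Betti numbers, width and Property $(\tau)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper concerns two ways in which the finite index subgroups of a finitely presented group can fail to be rigid. One is algebraic: some finite index subgroup may have infinite abelianisation. The other is geometric: the finite quotients may fail to be expanders or, in the language of Lubotzky and Zimmer \cite{LZ}, the group may fail to have Property $(\tau)$. The first implies the second. Lackenby asked whether the converse holds (see \cite[Example 4.6]{L2} and the problem list in \cite{Bu}). He also singled out, as an important open problem, whether a finitely presented group can fail to have Property $(\tau)$ while none of its finite index subgroups splits. Our main theorem settles both questions.

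\begin{theorem}\label{main}
There is a finitely presented group $G$, with infinitely many finite index normal subgroups, such that
\begin{enumerate}
\item[(i)] every finite index subgroup of $G$ has Serre's Property {\rm FA}, and so has finite abelianisation and is not a non-trivial amalgamated free product or an HNN extension;
\item[(ii)] $G$ does not have Property $(\tau)$ with respect to any infinite collection of finite index normal subgroups;
\item[(iii)] there are finite index subgroups $G_i$, with $[G:G_i]\to\infty$, whose Schreier graphs have width $O(\log [G:G_i])$.
\end{enumerate}
\end{theorem}

We recall the terminology. For a set $A$ of vertices in a finite graph $X$, let $\partial A$ be the set of edges with exactly one endpoint in $A$. The \emph{Cheeger constant} $h(X)$ is the least value of $|\partial A|/|A|$ over non-empty sets $A$ containing at most half of the vertices. A group has \emph{Property $(\tau)$} with respect to a collection of finite index subgroups if the Cheeger constants of their Schreier graphs are bounded away from zero. The \emph{width} $w(X)$, as in \cite{L1}, is the least $w$ for which the vertices can be ordered so that $|\partial A|\le w$ for every initial segment $A$. A graph with $n\geq 2$ vertices has $h(X)\le w(X)/\lfloor n/2\rfloor$. A change of generating set alters both quantities by at most a bounded factor. A group has \emph{Property FA} if each of its actions on a tree, without inversions, fixes a vertex.

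Conclusion (iii) says that Property $(\tau)$ fails by an enormous margin: expanders have width proportional to their number of vertices. Our second theorem shows that the margin could hardly be greater. It characterises the groups with positive virtual first Betti number by width alone.

\begin{theorem}\label{width}
For a finitely presented group $\Gamma$, the following are equivalent:
\begin{enumerate}
\item[1.] $\Gamma$ has a finite index subgroup with infinite abelianisation;
\item[2.] there are subgroups of finite index $n_i\to\infty$ whose Schreier graphs have bounded width;
\item[3.] there are subgroups of finite index $n_i\to\infty$ whose Schreier graphs have width $o(\log n_i/\log\log n_i)$.
\end{enumerate}
\end{theorem}

Together, the two theorems determine how narrow the Schreier graphs must be to force a virtual map onto $\Z$. The threshold is $\log n$, up to a factor of $\log\log n$. This complements the results of \cite{L1}. There, it is shown that sublinear width of finite Cayley graphs, combined with linear growth of the ranks of suitable finite quotients, makes a finitely presented group large \cite[Theorem 4.1]{L1}, and condition 1 is characterised in terms of abelian sections \cite[Theorem 1.5]{L1}.

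The questions above came from attempts to deduce the virtually Haken conjecture from the failure of Property $(\tau)$. That conjecture has since been proved by other means \cite{Ag}. The following shows that the deduction is not valid for general hyperbolic groups.

\begin{corollary}\label{hyp}
There is a torsion-free word-hyperbolic group that does not have Property $(\tau)$, but all of whose finite index subgroups have Property {\rm FA}.
\end{corollary}

The difficulty in Theorem \ref{main} is finite presentability. Grigorchuk's torsion group satisfies (i) and (ii), but is only finitely generated \cite[Example 4.6]{L2}. Two recent constructions of exotic finitely presented groups do not help. The simple amenable group of \cite{O1} has no non-trivial finite quotients. The residually finite $2$-group of \cite{O2} has finite index in a Steinberg group, and so has Property (T) by \cite{EJ}.

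Our proof starts from a family of discs in the binary tiling of the hyperbolic plane. These are simply connected and have logarithmic width, and they are the only connected finite models of a certain finite set of local rules. We let $G$ act on twenty copies of each disc, by moving one copy at a time and by permuting the copies over prescribed subsets. The defining relations of $G$ record only how nearby operations interact. The work lies in showing that distant operations then interact correctly as well. It follows that every finite quotient of $G$ is built from alternating groups on the discs, and that every finite index subgroup contains a perfect subgroup of finite index.

Several ingredients have a history. The group is modelled on alternating topological full groups, and the use of commutators to intersect supports is standard there; see Nekrashevych \cite{Ne}. The use of spare indices to propagate relations comes from Steinberg groups; see Krsti\'c and McCool \cite{KM}. As we understand it, the group in \cite{O1} is also obtained by finitely presenting an alternating full group, though we use no result from that paper. Our proof of Property FA is in the spirit of Culler and Vogtmann \cite{CV}. The search for two matching cross-sections, which underlies Theorem \ref{width}, is familiar from 3-manifold theory \cite{L3}.

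We leave two points open. We do not know whether the factor $\log\log n$ can be removed, and we do not prove that $G$ is residually finite.

Theorem \ref{width} is proved in \S2, which is independent of the rest. The group $G$ is defined in \S3 and analysed in \S\S4--6. Theorem \ref{main} is proved in \S7, and Corollary \ref{hyp} in \S8.

\section{Schreier graphs of small width}

In this section we prove Theorem \ref{width}. Fix a finite presentation of $\Gamma$, with generating set $S$ and with relators of length at most $\ell$. The Schreier graph $X$ of a subgroup $H$ of index $n$ has the set $V$ of right cosets as its vertices, and an edge $(x,s)$ from $x$ to $xs$ for each $s\in S$.

For $(1)\Rightarrow(2)$, let $\phi\colon\Gamma_1\to\Z$ be a surjection from a finite index subgroup, and let $\Gamma_i=\phi^{-1}(i\Z)$. A transversal for $\Gamma_1$ identifies the cosets of $\Gamma_i$ with pairs consisting of a coset of $\Gamma_1$ and an integer mod $i$. Each generator changes this integer by an amount bounded independently of $i$. Ordering the vertices by its representative in $\{0,\dots,i-1\}$ gives bounded width. The implication $(2)\Rightarrow(3)$ is trivial.

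For $A\subset V$, let $\cN(A)$ be the subgraph of $X$ spanned by the vertices within distance $\ell$ of an endpoint of an edge of $\partial A$. Say that $A$ and $A'$ have the same \emph{type} if there is an isomorphism $\theta\colon\cN(A)\to\cN(A')$ of oriented labelled graphs that takes $A\cap\cN(A)$ onto $A'\cap\cN(A')$. The key point is that, in the absence of homology, the type of a set determines its size.

\begin{lemma}\label{type}
Suppose that every finite index subgroup of $\Gamma$ has finite abelianisation. If $A$ and $A'$ have the same type, then $|A|\equiv|A'|\pmod n$.
\end{lemma}

\begin{proof}
Let $Z$ be the covering of the presentation $2$-complex that corresponds to the diagonal action on $V\times V$. It may be disconnected. By hypothesis, $H^1(Z;\Z)=0$. Define a $1$-cochain $c$ on $Z$ by
\[
c((x,y),s)=\begin{cases}1_A(xs)-1_A(x)&\text{if $x\in\cN(A)$ and $y=\theta x$,}\\0&\text{otherwise.}\end{cases}
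\]
Since $\theta$ takes $\partial A$ onto $\partial A'$, the support of $c$ consists of the edges $(e,\theta e)$ with $e\in\partial A$.

Suppose that the boundary of a $2$-cell contains such an edge. Its first projection is then a loop in $\cN(A)$. Its second projection is the image of that loop under $\theta$, because a path is determined by one vertex and its labels. So $c$ takes the same value on this boundary as the coboundary of $1_A$ does on the loop, namely zero. Thus $c$ is a cocycle, and hence is the coboundary of some $F\colon V\times V\to\Z$.

Put $f(x)=\sum_yF(x,y)$. Summing over $y$ gives $f(xs)-f(x)=1_A(xs)-1_A(x)$ for every edge of $X$. So $f-1_A$ is a constant integer, and $\sum_{x,y}F(x,y)\equiv|A|\pmod n$. Summing over $x$ first shows in the same way that $\sum_{x,y}F(x,y)\equiv|A'|\pmod n$.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
Suppose that (1) fails, and let $X$ have $n\ge2$ vertices and width $w$. If $|\partial A|\le w$, then $\cN(A)$ has at most $m=2w(2|S|+1)^\ell$ vertices. So such sets have at most
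\[
m\,2^m(m+1)^{|S|m}\le(m+1)^{(|S|+2)m}
\]
types. By Lemma \ref{type}, the $n-1$ proper non-empty initial segments of an optimal ordering have different types. Hence $\log n\le Cw\log(w+1)$, where $C$ depends only on the presentation. This is incompatible with (3).
\end{proof}

\section{The group and its actions on discs}

From now on, groups act on the left, and $\eps$ denotes $0$ or $1$. Let
\[
U=\langle a,\mu,s_0,s_1\mid \mu^2=s_0^2=s_1^2=1,\ \mu a\mu=a^{-1},\ \mu s_\eps=s_\eps\mu\rangle .
\]
This has finite abelianisation, which is the only reason for including $\mu$. The \emph{disc of depth} $d\ge0$ is
\[
Y_d=\{(j,z):0\le j\le d,\ z\in2^{-j}\Z/\Z\}.
\]
We call $j$ the \emph{level} of $(j,z)$. The group $U$ acts transitively on $Y_d$ by $a(j,z)=(j,z+2^{-j})$ and $\mu(j,z)=(j,-z)$, with $s_\eps$ interchanging $(j,z)$ and $(j+1,z)$ whenever $j<d$ and $j\equiv\eps\pmod2$, and fixing all other points.

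Let $Y$ be the disjoint union of the discs. We name some of its subsets.
\begin{itemize}
\item The \emph{top} $T$ is given by $j=0$, and the \emph{bottom} $B$ by $j=d$.
\item $P_\eps$ is given by $j\equiv\eps\pmod 2$.
\item The set $N$ of \emph{new} points is given by $j\ge1$ and $z$ having order $2^j$. The set of \emph{old} points is $O=Y-(T\cup N)$.
\item There are three \emph{colours}. The colour $C_*$ is given by $z=0$, and $C_\eps$ by $z$ having order $2^l$ with $l\ge1$ and $l\equiv\eps\pmod2$.
\end{itemize}
A subset of $Y$ is \emph{basic} if it lies in the finite Boolean algebra generated by $P_0$, $B$ and the sets $a^tC$, where $C$ is a colour and $|t|\le1$. All the sets just named are basic, because
\begin{equation}\label{recognise}
T=C_*\cap aC_*,\qquad N\cap P_\eps=(P_\eps-T)-(aC_\eps\cap a^{-1}C_\eps).
\end{equation}
For the second identity, note that both neighbours of an old point in its level are new, whereas a new point at level $j$ has a neighbour of order $2^{j-1}$. We will also use the following evident facts.
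\begin{itemize}
\item $T\subset P_0\cap C_*$, and $N\cap C_\eps=N\cap P_\eps$, and $N\cap C_*=\emptyset$.
\item $a$ preserves $P_\eps$, $B$ and $T$, and interchanges $N$ and $O$. The element $\mu$ preserves all the named sets.
\item $s_\eps$ preserves each colour, and interchanges $P_\eps-B$ and $P_{1-\eps}\cap O$. We write $F_\eps$ for the complement of the union of these two sets.
\end{itemize}
Put $r_\eps=s_\eps a^{-2}s_\eps a$, and let $\cW$ consist of the six pairs
\[
(a,T),\qquad(\mu,T),\qquad(s_\eps,F_\eps),\qquad(r_\eps,P_\eps-B).
\]
For each $(v,e)\in\cW$, the element $v$ fixes $e$ pointwise. The next lemma expresses the fact that the discs are simply connected.

\begin{lemma}\label{disc}
The stabiliser in $U$ of $y\in Y$ is generated by the elements $g^{-1}vg$, where $(v,e)\in\cW$, $g\in U$ and $gy\in e$.
\end{lemma}

\begin{proof}
Let $U_y$ be the subgroup that these elements generate. Since $U_{gy}=gU_yg^{-1}$, it suffices to treat the top point $o$ of a disc. For $y$ in this disc, define $g_y\in U$, with $g_yo=y$, recursively:
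\[
g_o=1,\qquad g_y=s_\eps g_{s_\eps y}\ \ (y\in P_{1-\eps}\cap O),\qquad g_y=ag_{a^{-1}y}\ \ (y\in N).
\]
We claim that $g_{uy}^{-1}ug_y\in U_o$ for $u\in\{a,s_0,s_1\}$. If $u=s_\eps$, this element is trivial unless $y\in F_\eps$, and then it is one of the generators of $U_o$. If $u=a$, it equals $a$ when $y=o$, and is trivial when $y\in O$. When $y\in N$, write $y=as_\eps x$, where $x\in P_\eps-B$ lies in the previous level. Then $ay=s_\eps ax$, and
\[
g_{ay}^{-1}ag_y=g_{ax}^{-1}s_\eps a^2s_\eps g_x=(g_{ax}^{-1}ag_x)(g_x^{-1}r_\eps^{-1}g_x).
\]
This lies in $U_o$ by induction on the level, which proves the claim.

Consequently, $g_{uo}^{-1}u\in U_o$ for every $u\in\langle a,s_0,s_1\rangle$. Every element of $U$ has the form $u$ or $u\mu$ for such a $u$, and $\mu\in U_o$. The lemma follows.
\end{proof}

Let $\Delta=\{1,\dots,20\}$. Its elements are called \emph{layers}. Let $K$ be Schur's double cover of $\Alt(\Delta)$. For $I\subset\Delta$ with $|I|\ge5$, let $K_I$ be the inverse image of $\Alt(I)$. We use the classical facts \cite{Sc} that $H_1(K;\Z)=H_2(K;\Z)=0$ and that each $K_I$ is perfect. It follows that $K_I$ and $K_J$ commute when $I\cap J=\emptyset$. Also, $K$ is generated by the $K_I$ with $|I|=5$.

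Let $K_0$ be the finite group of functions $Y\to K$ whose level sets are basic. For a basic set $e$ and $k\in K$, let $e(k)\in K_0$ be the function that equals $k$ on $e$ and $1$ elsewhere. Write $\iota(k)$ for the constant function $Y(k)$. In the direct power $U^\Delta$, let $u^{(i)}$ be the copy of $u\in U$ in the $i$th factor, and put $\hat u=\prod_iu^{(i)}$.

We define $G$ to be the quotient of the free product $U^\Delta*K_0$ by the following relations. In them, $u$ runs over the four generators of $U$, $i$ over $\Delta$, $k$ over $K$, and $e$ over the basic sets.
\begin{itemize}
\item[(G1)] $\iota(k)u^{(i)}\iota(k)^{-1}=u^{(k(i))}$.
\item[(G2)] $u^{(i)}$ commutes with $e(k)$ if $k\in K_I$ and $i\notin I$.
\item[(G3)] $\hat u\,e(k)\,\hat u^{-1}=(ue)(k)$ if $ue$ is basic.
\item[(G4)] $v^{(i)}$ commutes with $e(k)$ if $(v,e)\in\cW$.
\end{itemize}
Plainly, $G$ is finitely presented. It acts transitively on each $Y_d\times\Delta$, as follows. The element $u^{(i)}$ acts as $u$ on $Y_d\times\{i\}$ and fixes the other layers. A function $f\in K_0$ sends $(y,i)$ to $(y,f(y)i)$. The four families of relations hold for these permutations.

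\begin{lemma}\label{narrow}
The Schreier graph of $G$ on $Y_d\times\Delta$ has $20(2^{d+1}-1)$ vertices and width $O(d+1)$.
\end{lemma}

\begin{proof}
Take as generators the elements of $K_0$ and the $u^{(i)}$, for $u\in\{a,\mu,s_0,s_1\}$. Order the vertices by the distance $|z|$ from $z$ to $0$ in $\mathbb R/\Z$, breaking ties arbitrarily. Consider an initial segment whose last vertex has $|z|=t$. At most $40(d+1)$ vertices have $|z|=t$. Any boundary edge that avoids them has endpoints with $|z|$ on opposite sides of $t$. It must therefore be labelled by some $a^{(i)}$, and there are at most two such edges in each level of each layer.
\end{proof}

\section{Regions}

We wish to use the letter $e$ in $e(k)$ as though it could be an arbitrary subset of $Y$. However, the relations only provide finitely many subsets. In this section, we develop a substitute that is defined inside $G$.

For $I\subset\Delta$ with $|I|\ge5$, let $\Lambda_I\le G$ be generated by the $u^{(i)}$, for $i\in I$, and the $e(K_I)$, for $e$ basic. By (G1) and (G2):
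\begin{itemize}
\item $\Lambda_I$ commutes with $u^{(j)}$ if $j\notin I$, and with $\Lambda_J$ if $I\cap J=\emptyset$;
\item $\iota(k)\Lambda_I\iota(k)^{-1}=\Lambda_{kI}$.
\end{itemize}
A \emph{region} is a homomorphism $e\colon K\to G$ such that $e(K_I)\le\Lambda_I$ for all $I$, and
\[
\iota(k)e(l)\iota(k)^{-1}=e(klk^{-1})\qquad(k,l\in K).
\]
Each basic set gives a \emph{basic region}, denoted by the same symbol. The trivial homomorphism is a region, denoted by $0$.

Two regions are \emph{orthogonal}, written $e\perp f$, if their images commute. The pointwise product of pairwise orthogonal regions $e_1,\dots,e_m$ is a region $e$, called their \emph{sum}. The element $e^c(k)=e(k)^{-1}\iota(k)$ centralises each $e_i(K)$. It follows that $e^c$ is a region too, orthogonal to each $e_i$. We call it the \emph{complement} of $e$. A \emph{partition} is a finite family of pairwise orthogonal regions with sum $\iota$. Thus, every finite orthogonal family extends to a partition.

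Write $e\le f$ if $e\perp f^c$. In this case, $f(k)$ and $\iota(k)$ act on $e(K)$ by the same conjugation. Since $K$ is perfect, we obtain
\begin{equation}\label{below}
e\le f\quad\Longrightarrow\quad e(K)=[e(K),f(K)].
\end{equation}

\begin{lemma}\label{order}
If $e\le f$ and $f\perp g$, then $e\perp g$. The relation $\le$ is a partial order. The sums of members of a partition form a Boolean algebra, in which the meet $e\wedge f$ is the greatest lower bound of $e$ and $f$ among all regions.
\end{lemma}

\begin{proof}
Given $5$-sets $I$ and $J$, choose $k\in K$ with $kI\cap J=\emptyset$. Conjugation by $f(k)$ fixes $g(K_J)$ pointwise and takes $e(K_I)$ to $e(K_{kI})$. The latter lies in $\Lambda_{kI}$, and so commutes with $g(K_J)$. Hence $e(K_I)$ commutes with $g(K_J)$, which proves the first assertion.

Transitivity of $\le$ is the case where $g$ is a complement, and reflexivity is clear. If $e\le f\le e$, then $e(K)=f(K)$ by \eqref{below}, and $e$ and $f$ agree modulo the centre of this group. Two such homomorphisms from a perfect group are equal.

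A region orthogonal to itself is $0$. So, by the first assertion, the sums of members of a partition are ordered in the same way as the corresponding sets of non-zero members. Let $e$ and $f$ be such sums, and suppose that $g\le e$ and $g\le f$. Then $g$ is orthogonal to every member lying below $e^c$ or $f^c$. So $g$ lies below the sum of the members common to $e$ and $f$.
\end{proof}

A family of regions is \emph{compatible} if each finite subfamily consists of sums of members of a single partition. By Lemma \ref{order}, a compatible family generates a well-defined Boolean algebra of regions, which is again compatible. Orthogonal regions are compatible, and hence so are comparable ones. The basic regions are compatible, and satisfy all the Boolean identities that hold between the basic sets.

The next lemma is the reason for using the double cover.

\begin{lemma}\label{pairwise}
A family of regions is compatible if every two of its members are.
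\end{lemma}

\begin{proof}
Say that two partitions are compatible if their union is. It suffices to show that three pairwise compatible partitions $\mathbf P,\mathbf Q,\mathbf R$ have a common refinement. For then, given any finite collection of pairwise compatible partitions, we may replace two of them by the partition formed by their meets, and use induction.

For $p\in\mathbf P$, let $\Gamma_p$ be generated by the images of all the $p\wedge q$ and $p\wedge r$, where $q\in\mathbf Q$ and $r\in\mathbf R$. By Lemma \ref{order}, these groups commute with one another. So multiplication is a homomorphism
\[
\pi\colon\prod_{p}\Gamma_p\to G
\]
with central kernel.

The regions $q\wedge r$ define a homomorphism $\Theta\colon K^{\mathbf Q\times\mathbf R}\to G$. Let $K^q$ be the diagonal copy of $K$ in the factors with first index $q$, and define $K^r$ similarly. Then $[K^q,K^r]$ is the factor indexed by $(q,r)$. On $K^q$, the map $\Theta$ is $q=\sum_pp\wedge q$, and similarly on $K^r$. Therefore, the image of $\Theta$ lies in that of $\pi$. As $K^{\mathbf Q\times\mathbf R}$ has trivial first and second homology, $\Theta$ lifts through $\pi$ to a homomorphism $\tilde\Theta$. Lifts of a homomorphism from a perfect group are unique. So the $p$-component of $\tilde\Theta$ equals $p\wedge q$ on $K^q$, and equals $p\wedge r$ on $K^r$.

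Let $m_{pqr}\colon K\to G$ be the $p$-component of $\tilde\Theta$ on the factor $(q,r)$. These homomorphisms have commuting images. Their product over $r$ is $p\wedge q$, their product over $q$ is $p\wedge r$, and their total product is $\iota$. In particular, they satisfy the conjugation condition in the definition of a region. Finally,
\[
m_{pqr}(K_I)=[(p\wedge q)(K_I),(p\wedge r)(K_I)]\le\Lambda_I .
\]
So they form the required partition.
\end{proof}

We will use this lemma freely. It implies, for example, that compatibility can be tested piece by piece. Suppose that $e$ and $f$ are each compatible with a partition, and that $e\wedge p$ is compatible with $f\wedge p$ for each member $p$. Then all these meets are pairwise compatible, and so $e$ and $f$ are compatible.

The group $U$ acts on regions by $(ue)(k)=\hat u\,e(k)\,\hat u^{-1}$. Indeed, $\hat u$ commutes with $\iota(K)$ and normalises each $\Lambda_I$. The action preserves orthogonality, sums and complements. By (G3), a generator of $U$ that takes one basic set to another does the same to the corresponding regions. Define
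\[
\Fix(e)=\{u\in U: u^{(i)}\text{ centralises }e(K)\text{ for all }i\}.
\]
This is a subgroup of the stabiliser of $e$, and $\Fix(ge)=g\Fix(e)g^{-1}$. By (G4), $v\in\Fix(e)$ whenever $(v,e)\in\cW$.

\begin{lemma}\label{fix}
If $e\le f$, then $\Fix(f)\le\Fix(e)$.
\end{lemma}

\begin{proof}
Let $u\in\Fix(f)$. Given a layer $i$ and a $5$-set $I$, choose $k$ with $i\notin kI$. Then $u^{(i)}$ commutes with $f(k)$ and with $f(k)e(K_I)f(k)^{-1}=e(K_{kI})$. So it commutes with $e(K_I)$.
\end{proof}

\begin{lemma}\label{apart}
Let $e$ and $f$ be regions, let $t=(t_i)\in U^\Delta$, and let $I$ be a $5$-set. If $f\perp t_ie$ for all $i\in I$, then $f(K)$ centralises $t\,e(K_I)\,t^{-1}$.
\end{lemma}

\begin{proof}
The subgroup $W=t\,e(K_I)\,t^{-1}$ lies in $\Lambda_I$, and depends only on the $t_i$ with $i\in I$. We must show that it commutes with $f(K_{I'})$, for every $5$-set $I'$. We use induction on $|I\cap I'|$, the case of empty intersection being clear.

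Let $i\in I\cap I'$, and pick $j\notin I\cup I'$. Choose a $5$-set $J$ containing $j$ with $J\cap I=\{i\}$, and $k\in K_J$ with $k(i)=j$. We may assume that $t_x=t_i$ for all $x\in J$. Then $t\,e(k)\,t^{-1}=(t_ie)(k)$. This element centralises $f(K)$, and it conjugates $W$ to $t\,e(K_{kI})\,t^{-1}$. The set $kI$ is obtained from $I$ by replacing $i$ with $j$, and so the inductive hypothesis applies to it.
\end{proof}

Everything in this section remains valid in a quotient of $G$, with the $\Lambda_I$ replaced by their images. The quotient map takes partitions to partitions. So it induces a homomorphism on any Boolean algebra of regions.

\section{The translates of the basic regions}

We now derive, from the finitely many relations, the fact that operations at arbitrary distances interact correctly.

\begin{proposition}\label{boolean}
The regions $ue$, where $u\in U$ and $e$ is basic, are compatible.
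\end{proposition}

The idea is that moving up one level halves horizontal distances. So any two colours in the same level can eventually be compared at close range. The colouring was chosen so that the pattern in one level determines the patterns in the adjacent levels, and also detects the top. The only remaining information is the distance to the bottom, and this is constant along each level.

\begin{proof}
Let $\cD$ be the set of regions $e\le B^c$ that are compatible with $P_0$. Let $\cD'$ be the set of regions $e\le O$ that are compatible with $P_0$. Define
\[
s\colon\cD\to\cD',\qquad s(e)=s_0(e\wedge P_0)+s_1(e\wedge P_1).
\]
This is a bijection, with inverse $f\mapsto s_0(f\wedge P_1)+s_1(f\wedge P_0)$. Both maps preserve orthogonality and sums. Hence, they preserve compatibility and the Boolean operations, with complements taken relative to $B^c$ and $O$. By Lemma \ref{fix}, $r_\eps$ fixes $e\wedge P_\eps$ for each $e\in\cD$. This gives the first of the following identities, and the others are immediate:
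\begin{equation}\label{shift}
\begin{aligned}
s(ae)&=a^2s(e),& s(\mu e)&=\mu s(e),\\
s(C\wedge B^c)&=C\wedge O,& s(P_\eps\wedge B^c)&=P_{1-\eps}\wedge O .
\end{aligned}
\end{equation}
Here and below, $C$ and $C'$ denote colours.

Let $\cQ$ be the algebra generated by the basic regions $P_0$, $B$, $T$ and $N$. It is invariant under $a$. So each $a^tC$ is compatible with $\cQ$. Note that $C\wedge N\in\cQ$.

\medskip\noindent\emph{Claim.} $C$ and $a^tC'$ are compatible for all $t\ge0$.

\medskip
We use induction on $t$, the case $t=0$ being known. For $t>0$, we test compatibility on $T$, $N$ and $O$. On $T$, Lemma \ref{fix} gives $a^tC'\wedge T=C'\wedge T$, which is basic. On $N$, there is nothing to prove, as $C\wedge N\in\cQ$. If $t$ is odd, then
\[
a^tC'\wedge O=a^t(C'\wedge N)\in\cQ,
\]
which deals with $O$. If $t$ is even, then \eqref{shift} gives
\[
C\wedge O=s(C\wedge B^c),\qquad a^tC'\wedge O=s(a^{t/2}C'\wedge B^c),
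\]
and these are compatible by induction. This proves the claim.

\medskip
So $P_0$ and the regions $a^tC$, for $t\in\Z$, generate a Boolean algebra $\cR$. It is compatible with $B$ and invariant under $a$ and $\mu$. By \eqref{recognise}, it contains $T$, $N$ and $O$. Write $\cR\wedge e$ for $\{f\wedge e:f\in\cR\}$. Then
\begin{equation}\label{rows}
s(\cR\wedge B^c)=\cR\wedge O.
\end{equation}
Indeed, by \eqref{shift}, the left-hand side is generated by $P_1\wedge O$ and the regions $a^{2t}C\wedge O$. The remaining generators $a^{2t+1}C\wedge O$ of the right-hand side are equal to $0$, $P_0\wedge O$ or $P_1\wedge O$.

We now define regions $B_m$, which play the part of the points at distance $m$ from the bottom:
\[
B_0=B,\qquad B_{m+1}=s^{-1}(B_m\wedge O).
\]

\medskip\noindent\emph{Claim.} Each $B_m$ is well defined, is fixed by $a$ and $\mu$, and is compatible with $\cR$. The $B_m$ are pairwise orthogonal.

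\medskip
Suppose that the first sentence holds for $B_m$. Then $B_m\wedge O$ lies in $\cD'$, is fixed by $a^2$ and $\mu$, and is compatible with $\cR\wedge O$. By \eqref{shift} and \eqref{rows}, $B_{m+1}$ is fixed by $a$ and $\mu$, and is compatible with $\cR\wedge B^c$. It is orthogonal to every member of $\cR\wedge B$, and hence is compatible with $\cR$. Finally, $B_{m+1}\perp B_0$, and $B_m\perp B_{m'}$ implies $B_{m+1}\perp B_{m'+1}$. This proves the claim.

\medskip
Thus, $\cR$ and the $B_m$ generate a Boolean algebra $\cB'$. It contains the basic regions and is invariant under $a$ and $\mu$. By \eqref{rows} and the definition of the $B_m$, we have $s(\cB'\wedge B^c)=\cB'\wedge O$. Any member of $\cB'$ is the sum of its meets with $P_\eps\wedge B^c$, $P_{1-\eps}\wedge O$ and $F_\eps$. On these three pieces, $s_\eps$ acts as $s$, as $s^{-1}$ and, by Lemma \ref{fix}, as the identity. So $\cB'$ is invariant under $U$, and contains all the regions in question.
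\end{proof}

From now on, $\cB$ denotes the Boolean algebra generated by the translates of the basic regions.

\section{The finite quotients}

Fix a finite index normal subgroup $H$ of $G$. The homomorphism induced on $\cB$ by $G\to G/H$ has kernel
\[
\fa=\{e\in\cB:e(K)\le H\}.
\]
So $\fa$ is a $U$-invariant ideal. The algebra $\cB/\fa$ is finite, as there are only finitely many homomorphisms $K\to G/H$. Let $H^*$ be the normal subgroup of $G$ generated by the groups $e(K)$, for $e\in\fa$. Then $H^*\le H$, and $H^*$ is perfect. Our aim is to show that $\bar G=G/H^*$ is finite.

The image of $\cB$ in $\bar G$ is also $\cB/\fa$. Let $M$ be its set of atoms. These form a partition in $\bar G$, which is permuted by $U$. We say that $m\in M$ \emph{lies in} a basic set $e$ if $m\le e$. Throughout this section, $\Fix$ is computed in $\bar G$.

\begin{lemma}\label{models}
There is a finite set $D(H)$ of depths, and a $U$-equivariant bijection from $\bigsqcup_{d\in D(H)}Y_d$ to $M$ that respects the basic sets. The set $D(H)$ determines $H^*$. The stabiliser in $U$ of each $m\in M$ is $\Fix(m)$.
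\end{lemma}

\begin{proof}
The map $s$ of \S5 induces a bijection from the atoms outside $B$ to the atoms in $O$, satisfying $sa=a^2s$. Call an orbit of $a$ on $M$ a \emph{row}. Each row lies in or outside $T$, and in or outside $B$. A row in $T$ is a single atom. Any other row alternates between $N$ and $O$, and $s^{-1}$ takes its atoms in $O$ onto a row of half the length. Hence, each $U$-orbit contains an atom $o$ in $T$.

Conversely, $s$ takes a row outside $B$ into a row of twice the length. So the rows through $o,so,s^2o,\dots$ have lengths $1,2,4,\dots$. Since $M$ is finite, we eventually reach a row in $B$, of length $2^d$ say. Define
\[
\psi\colon Y_d\to M,\qquad\psi(j,i/2^j)=a^is^jo.
\]
This is injective and commutes with $a$, and $s\psi(j,z)=\psi(j+1,z)$ for $j<d$. It respects $T$, $B$, $P_\eps$, $N$ and $O$. So it commutes with $s_0$ and $s_1$. It commutes with $\mu$, because $\mu$ fixes $o$, commutes with $s$ and inverts $a$. It respects colours, because $o$ lies in $C_*$, the map $s$ preserves colours, and the colour of an atom in $N$ is determined by its parity. So $\psi$ is an equivariant bijection onto the orbit of $o$, respecting all the basic sets.

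Distinct atoms are separated by some translate of a basic region. So distinct orbits have distinct depths, which gives the first assertion. A Boolean expression in translates of basic regions lies in $\fa$ exactly when the same expression defines a subset of $Y$ that misses $Y_d$ for every $d\in D(H)$. This gives the second.

By Lemma \ref{disc}, the stabiliser of $m$ is generated by elements $g^{-1}vg$ with $(v,e)\in\cW$ and $gm\le e$. By Lemma \ref{fix}, $v\in\Fix(gm)$. Hence $g^{-1}vg\in\Fix(m)$.
\end{proof}

The atoms define a homomorphism from $L=K^M$ to $\bar G$, and $\bar G$ is generated by the images of $L$ and $U^\Delta$. We write $m(k)$ both for the element of $L$ that equals $k$ at $m$ and $1$ elsewhere, and for its image. The groups $L$ and $U^\Delta$ act on $M\times\Delta$ by
\[
\lambda(m,i)=(m,\lambda_m i),\qquad t(m,i)=(t_im,i).
\]
By a \emph{triple} we mean an ordered triple of distinct points of $M\times\Delta$ whose atoms lie in a single $U$-orbit. It is \emph{spread} if its three layers are distinct. For distinct layers $i,j,l$, let $[ijl]\in K$ be the lift of the $3$-cycle $(i\,j\,l)$ that has order three.

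We now find, inside $\bar G$, a $3$-cycle for each triple.

\begin{lemma}\label{cycles}
There is a map $c$ from the set of triples to $\bar G$ such that
\[
c((m,i),(m,j),(m,l))=m([ijl]),
\]
and $g\,c(\tau)\,g^{-1}=c(g\tau)$ for all $g\in L$ and all $g\in U^\Delta$.
\end{lemma}

\begin{proof}
A spread triple can be written as $\tau=t((m,i),(m,j),(m,l))$, with $t\in U^\Delta$. Put
\[
c(\tau)=t\,m([ijl])\,t^{-1}.
\]
For a given $m$, we may only alter $t$ by an element whose coordinates $i$, $j$ and $l$ stabilise $m$. These coordinates lie in $\Fix(m)$, by Lemma \ref{models}. The other coordinates commute with $m([ijl])$, since $[ijl]$ lies in $K_I$ for every $5$-set $I$ containing $i$, $j$ and $l$. So the choice of $t$ is immaterial. Replacing $m$ by $um$ and $t$ by $t\hat u^{-1}$ shows that the choice of $m$ is immaterial too. Thus $c$ is well defined on spread triples, and is $U^\Delta$-equivariant there.

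\medskip\noindent\emph{Claim.} Let $\tau$ be spread, let $J$ be a $5$-set containing at most one of its layers, and let $g=m'(k)$, where $m'\in M$ and $k\in K_J$. Then $g\tau$ is spread, and $g\,c(\tau)\,g^{-1}=c(g\tau)$.

\medskip
We may choose $t$ above to be constant on $J$, with value $u$ say. Then $t^{-1}gt=(u^{-1}m')(k)$, both in $\bar G$ and as permutations of $M\times\Delta$. So we are reduced to the case $t=1$. The claim is then clear, whether or not $m'=m$.

\medskip
The stabiliser of a spread triple $\tau$ in $L$ is $\prod_mK_{\Delta-I_m}$, where $I_m$ is the set of layers of those points of $\tau$ that have atom $m$. It is generated by elements as in the claim that fix $\tau$. So it centralises $c(\tau)$. Moreover, any two spread triples in the same $L$-orbit are joined by a sequence of moves as in the claim. For we may move the points one at a time to layers used by neither triple, and then to their destinations. Hence, $\lambda\,c(\tau)\,\lambda^{-1}=c(\lambda\tau)$ whenever $\lambda\in L$ and both $\tau$ and $\lambda\tau$ are spread. Every $L$-orbit of triples contains a spread one. So $c$ extends uniquely to an $L$-equivariant map on all triples.

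It remains to check equivariance under $u^{(x)}$, for an arbitrary triple $\tau$. Suppose first that $x$ is not a layer of $\tau$. Then $\tau=\lambda\tau_0$, where $\tau_0$ is spread and does not use $x$, and $\lambda\in(K_{\Delta-\{x\}})^M$. The element $u^{(x)}$ commutes with $\lambda$ and with $c(\tau_0)$. So it commutes with $c(\tau)$, as required.

Suppose now that $x$ is a layer of $\tau$. Choose disjoint $5$-sets $J$ and $J'$, where $x\in J$ and $J'$ contains the other layers of $\tau$. We may write $\tau=\lambda\lambda'\tau_0$, with $\tau_0$ spread, $\lambda\in(K_J)^M$ and $\lambda'\in(K_{J'})^M$. The element $u_J=\prod_{y\in J}u^{(y)}$ commutes with $\lambda'$. It conjugates $m(k)$ to $(um)(k)$ for each $k\in K_J$, and so conjugates $\lambda$ into $L$. These statements hold both in $\bar G$ and on $M\times\Delta$. By the equivariance already established,
\[
u_J\,c(\tau)\,u_J^{-1}=c(u_J\tau)=c(u^{(x)}\tau).
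\]
By the first case, the factors of $u_J$ other than $u^{(x)}$ commute with $c(\tau)$. This completes the proof.
\end{proof}

\begin{proposition}\label{finite}
$H^*$ has finite index in $G$.
\end{proposition}

\begin{proof}
The elements $c(\tau)$ form a finite subset of $\bar G$ that is closed under conjugation, and each has finite order. By Dietzmann's lemma \cite[14.5.7]{Ro}, any such set generates a finite normal subgroup. This subgroup contains the image of $L$, since the elements $[ijl]$ generate $K$. In the quotient by it, $\iota(K)$ is trivial. So, by (G1), the twenty commuting copies of $U$ are identified. This quotient is therefore an abelian quotient of $U$, and is finite.
\end{proof}

\begin{proposition}\label{acts}
If $d\in D(H)$, then $H$ acts trivially on $Y_d\times\Delta$.
\end{proposition}

\begin{proof}
Identify $Y_d$ with an orbit in $M$. Let $\Pi$ be the group of permutations of $Y_d\times\Delta$ generated by $L$ and $U^\Delta$. It contains the image of $G$. It also contains every $3$-cycle, and so is the alternating or the symmetric group. Let
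\[
\Pi_0=\{\pi\in\Pi: c(\pi\tau)\equiv c(\tau)\bmod H\text{ for all triples $\tau$ in }Y_d\times\Delta\}.
\]
By Lemma \ref{cycles}, $\Pi_0$ is a normal subgroup of $\Pi$ containing the image of $H$. If it is non-trivial, it contains the alternating group. Then $m([123])\equiv m([213])\bmod H$, for any $m\in Y_d$. But $[213]=[123]^{-1}$, and so $m([123])$ is trivial in $G/H$. Since $[123]$ normally generates $K$, the atom $m$ is trivial in $G/H$. This contradicts the definition of $\fa$.
\end{proof}

\section{Proof of the main theorem}

Conclusion (iii) of Theorem \ref{main} is Lemma \ref{narrow}. It also shows that $G$ has infinitely many finite index normal subgroups.

\begin{proof}[Proof of {\rm(ii)}]
By Lemma \ref{models} and Proposition \ref{finite}, only finitely many $H$ have a given set $D(H)$. So, in any infinite collection of finite index normal subgroups, there are subgroups $H$ for which $D(H)$ contains an arbitrarily large $d$. By Proposition \ref{acts}, the Cayley graph of $G/H$ covers the Schreier graph on $Y_d\times\Delta$. Passing to a finite cover does not increase the Cheeger constant, as one sees by taking inverse images of sets. So, by Lemma \ref{narrow}, the Cayley graph of $G/H$ has Cheeger constant $O(d/2^d)$.
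\end{proof}

Every finite index subgroup of $G$ contains one of the perfect groups $H^*$, which has finite index. So we already know that it has finite abelianisation. To obtain the whole of (i), we need one further argument.

\begin{proof}[Proof of {\rm(i)}]
A group has Property FA if some finite index normal subgroup does \cite[I.6.3]{Se}. So it suffices to show that $H^*$ has Property FA, for each finite index normal subgroup $H$. We keep the notation $\fa$ of \S6, but work in $G$.

Call a subgroup of the form $t\,e(K_I)\,t^{-1}$, where $e\in\fa$, $t\in U^\Delta$ and $|I|=5$, a \emph{block}. Its \emph{shadow} is the join $\bigvee_{i\in I}t_ie$, which lies in $\fa$. By Lemmas \ref{order} and \ref{apart}, the image of any region orthogonal to the shadow centralises the block.

\medskip\noindent\emph{Claim.} The blocks generate $H^*$.

\medskip
Let $E\le H^*$ be the subgroup that they generate. It contains $e(K)$ for all $e\in\fa$, and is normalised by $U^\Delta$. Let $f$ be a basic region, and let $W$ be a block with shadow $g$. Then
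\[
f(k)=(f\wedge g)(k)\,(f\wedge g^c)(k).
\]
The first factor lies in $E$, and the second centralises $W$. So $f(k)$ conjugates $W$ into $E$. Hence $E$ is normal in $G$, which proves the claim.

\medskip
Let $H^*$ act on a tree, without inversions. Let $W$ be generated by two blocks, and let $g\in\fa$ be the join of their shadows. Then $W$ is perfect, and lies in $\Lambda_J$ for some $10$-set $J$. Choose $k\in K$ with $kJ=\Delta-J$. Since $g^c(k)$ centralises $W$,
\[
g(k)Wg(k)^{-1}=\iota(k)W\iota(k)^{-1}\le\Lambda_{\Delta-J}.
\]
So $W$ commutes with its conjugate by the element $g(k)$ of $H^*$.

Suppose that some $x\in W$ fixes no vertex. Then neither does $g(k)xg(k)^{-1}$, and so this element has an axis. The group $W$ centralises this element, and so acts on its axis by translations. Being perfect, $W$ fixes the axis pointwise. This contradicts the choice of $x$. So every element of $W$ fixes a vertex.

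By Proposition \ref{finite}, $H^*$ is finitely generated. So it is generated by finitely many elements of blocks. We have shown that each of these, and each product of two of them, fixes a vertex. By Serre's criterion \cite[I.6.5, Corollary 2]{Se}, $H^*$ fixes a vertex.
\end{proof}

\section{Hyperbolic groups}

We finish by transferring the example to the hyperbolic setting.

\begin{proof}[Proof of Corollary \ref{hyp}]
Ollivier and Wise \cite[Theorem 1.1]{OW} showed that, for any finitely presented group $Q$, there is an exact sequence
\[
1\to E\to\Gamma\to Q\to1
\]
in which $E$ has Property (T), and $\Gamma$ is torsion-free and has a finite graphical $\frac16$ presentation. Such a group $\Gamma$ is word-hyperbolic (see \cite[\S2.1]{OW}). We apply this with $Q=G$. Every Schreier graph of $G$ is a Schreier graph of $\Gamma$, and so $\Gamma$ does not have Property $(\tau)$. Indeed, it satisfies conclusion (iii) of Theorem \ref{main}.

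Let a finite index subgroup $\Gamma_1$ of $\Gamma$ act on a tree, without inversions. The normal subgroup $E\cap\Gamma_1$ has finite index in $E$, and so has Property (T). By Watatani's theorem \cite{Wa}, it has Property FA. Its fixed set is therefore a non-empty subtree, on which $\Gamma_1/(E\cap\Gamma_1)$ acts. This quotient is a finite index subgroup of $G$. By Theorem \ref{main}, it fixes a vertex, and hence so does $\Gamma_1$.
\end{proof}

\end{document}
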